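\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\TT}{\mathbb T_\theta^d}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\MM}{\mathcal M_{1,\infty}}

\begin{document}

\title[Lower Cwikel estimates and Weyl's laws on quantum tori]
{Lower Cwikel estimates and Weyl's laws\\
for integrable potentials on quantum tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

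\begin{abstract}
Let $\mu_j(x)$ be the eigenvalues of
$(1-\Delta)^{-d/4}\lambda(x)(1-\Delta)^{-d/4}$ on a quantum torus $\TT$.
For every positive $x\in L_1(\TT)$ we prove
\[
 \sum_{j=k}^{m-1}\mu_j(x)\geq
 \frac{|\mathbb S^{d-1}|}{d}\,\tau(x)\Bigl(\log\frac mk-C\log d\Bigr),
 \qquad m>k\geq k_d .
\]
The leading coefficient is Weyl's, and $C$ and $k_d$ depend on neither
$x$ nor $\theta$. Each single $\mu_k(x)$ with $k\geq k_d$ is at least its
Weyl value divided by $C\log d$. We deduce Korevaar's inequality for
conformal metrics on quantum tori of every dimension. The proof uses an
operator-valued harmonic function in place of a covering argument.

We also determine how far the upper estimates extend beyond $L\log L$.
For every $\theta$, this is the largest Orlicz space that gives weak trace
class operators. However, Connes' integration formula holds for all
$x\in L_1(\TT)$ if and only if $\theta$ is Diophantine. In that case Weyl's
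law holds for all integrable potentials in logarithmic density.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Critical Cwikel estimates and Korevaar's inequality}

Let $d\geq2$, and let $\TT$ be the quantum torus with tracial state $\tau$
and Laplacian $\Delta$. Write $\lambda(x)$ for left multiplication by $x$
on $L_2(\TT)$, and put
\[
 K_x=(1-\Delta)^{-\frac d4}\lambda(x)(1-\Delta)^{-\frac d4},
 \qquad \omega_d=\frac{|\mathbb S^{d-1}|}{d}.
\]
The operator $K_x$ corresponds to the exponent excluded from Cwikel's
theorem \cite{Cw77}. Liu and Zhang \cite[Theorem~1.2]{LZ26} recently proved
that its singular values satisfy
\begin{equation}\label{eq:upper}
 \mu(k,K_x)\leq\frac{C_d}{k+1}\,\|x\|_{L\log L(\TT)} .
\end{equation}
For $\theta=0$ this is due to Solomyak \cite{So95} in even dimensions and
to Sukochev and Zanin \cite{SZ22} in general. On quantum tori it was known
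for $L_p$ potentials with $p>1$ \cite{MP22}.

In the commutative case there is also an estimate in the opposite direction:
\begin{equation}\label{eq:lower}
 \mu(k,K_x)\geq\frac{c_d}{k+1}\,\tau(x),\qquad x\geq0,\quad k\geq0 .
\end{equation}
For $d=2$ this is, in essence, the torus case of Korevaar's theorem
\cite{Ko93}. That theorem answered a question of Yau. It says that
$\lambda_k(g)\operatorname{vol}(g)^{2/d}\leq Ck^{2/d}$ as $g$ ranges over
a conformal class. Grigor'yan, Netrusov and Yau \cite{GNY04} developed the
method into a general decomposition theorem, which gives \eqref{eq:lower}
for $\theta=0$ in every dimension, as well as lower bounds for the number
of bound states. On the two-sphere the best constant in Korevaar's theorem
was found by Karpukhin, Nadirashvili, Penskoi and Polterovich \cite{KNPP21}.

Inequality \eqref{eq:lower} does not follow from Weyl's law, because the
index at which the asymptotics sets in depends on $x$ and can be
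arbitrarily large. The proofs in \cite{Ko93,GNY04} select many disjoint
annuli, or unions of annuli, with a fixed share of the mass of $x$ in each.
A quantum torus has no annuli, and we know of no earlier estimate of this
type in the noncommutative setting.

\subsection{Connes' formula and integrable potentials}

Connes' integration formula \cite{Co88} recovers the integral from a
Dixmier trace. Here it reads
\begin{equation}\label{eq:connes}
 \Tr_\omega(K_x)=\omega_d\,\tau(x).
\end{equation}
The right-hand side makes sense for all $x\in L_1$. Lord, Potapov and
Sukochev \cite{LPS10} showed that on the circle the formula nevertheless
fails for some integrable functions. On classical tori, $L\log L$ is the
largest Orlicz space for which $K_x$ is always bounded \cite{SZ23}. On
quantum tori, \eqref{eq:connes} and the corresponding Weyl's law are known
for $x\in L_p$, $p>1$ (see \cite{Po26}), and for $x\in L\log L$
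\cite[Corollary~5.8]{LZ26}. These works leave open whether $L\log L$ is the
true limit when $\theta\neq0$.

\subsection{Main results}

For positive $x\in L_1(\TT)$, let $\mu_j(x)\in[0,\infty]$ be the max--min
values of the quadratic form of $K_x$. They equal $\mu(j,K_x)$ whenever
$K_x$ is compact. Our main theorem is a lower Weyl law that is uniform in
the potential.

\begin{theorem}[cf.\ Theorem~\ref{thm:abstract}]\label{thm:main}
There are an absolute constant $C$ and integers $k_d$ such that, for every
$d\geq2$, every $\theta$, every positive $x\in L_1(\TT)$ and all
$m>k\geq k_d$,
\begin{align}
 \sum_{j=k}^{m-1}\mu_j(x)&\geq
   \omega_d\,\tau(x)\Bigl(\log\frac mk-C\log d\Bigr),\label{eq:main-sum}\\
 \mu_k(x)&\geq\frac{1}{C\log d}\cdot\frac{\omega_d\,\tau(x)}{k}.
   \label{eq:main-point}
\end{align}
In particular, $\mu_k(x)\geq c_d\tau(x)/(k+1)$ for all $k\geq0$, where
$c_d>0$ depends only on $d$.
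\end{theorem}

The coefficient $\omega_d$ in \eqref{eq:main-sum} is optimal, as $x=1$
shows. We are not aware of \eqref{eq:main-sum}, or of the dependence on $d$
in \eqref{eq:main-point}, even for $\theta=0$. Some loss in
\eqref{eq:main-point} is unavoidable: for $d=2$ and $\theta=0$, the lower
bound of Colbois and El Soufi \cite{CE03} for conformal eigenvalues gives
$\inf_x\mu_k(x)/\tau(x)\leq\omega_2/(2k)$. We do not determine the best
constant in \eqref{eq:main-point}, and we do not know whether the factor
$\log d$ is needed.

The proof starts from the fact that $(t^2+|n-q|^2)^{-d/2}$ is the Newton
kernel of $\RR^{d+2}$. Thus, up to unitary equivalence, $K_x$ is one value
of an operator-valued harmonic function. The divergence theorem shows that
a flux close to $|\mathbb S^{d-1}|\tau(x)$ passes through every
sufficiently low spectral level. A sum rule bounds the flux between
comparable eigenvalues by the counting function. This step adapts the
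method of Harrell and Stubbe \cite{HS97,HS11,St10}. A further estimate
shows that pairs of eigenvalues with a large ratio carry little flux. It is
this estimate that makes the result insensitive to concentration of $x$.

For a smooth positive invertible element $b$, the Laplace--Beltrami
operator of the conformally flat metric $b^2g_0$ on $\TT$ is
$u\mapsto b^{-d}\sum_jD_j(b^{d-2}D_ju)$; see \cite{HP20}. For $d=2$ it is
the conformally deformed Laplacian of Connes and Tretkoff \cite{CT11}, up
to equivalence. Let $0=\Lambda_0(b)\leq\Lambda_1(b)\leq\cdots$ be its
eigenvalues.

\begin{theorem}[cf.\ Theorem~\ref{thm:korevaar}]\label{thm:intro-korevaar}
For every $d\geq2$, every $\theta$ and every such $b$,
\[
 \Lambda_k(b)\,\tau(b^d)^{2/d}\leq C_d\,k^{2/d},\qquad k\geq1 .
\]
\end{theorem}

We also obtain lower bounds for the number of bound states of
Schr\"odinger operators on $\TT$ (Corollary~\ref{cor:bound-states}).

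\medskip
We next consider upper estimates. The hypothesis in \eqref{eq:upper} is
optimal on every quantum torus.

\begin{theorem}\label{thm:optimal}
Let $\theta$ be arbitrary and let $\Phi$ be an Orlicz function. If
$K_x\in\mathcal L_{1,\infty}$ for every positive $x\in L_\Phi(\TT)$, then
$L_\Phi(\TT)\subset L\log L(\TT)$.
\end{theorem}

Dixmier traces are defined on the larger Dixmier--Macaev ideal $\MM$, and
there the answer depends on the arithmetic of $\theta$. For a real vector
or matrix $v$, let $\|v\|_{2\pi}$ be the largest distance from an entry of
$v$ to $2\pi\ZZ$. Call $\theta$ \emph{Diophantine} if there are
$c,\gamma>0$ such that
\begin{equation}\label{eq:dioph}
 \|q\theta\|_{2\pi}\geq c\,q^{-\gamma},\qquad q=1,2,\ldots
\end{equation}
It suffices that one of the numbers $\theta_{jk}/2\pi$ be irrational and
not a Liouville number. So almost every $\theta$ is Diophantine. We say
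that $a_j\to a$ \emph{in logarithmic density} if, for each $\varepsilon>0$,
the sum of $(j+1)^{-1}$ over the indices $j<m$ with
$|a_j-a|>\varepsilon$ is $o(\log m)$.

\begin{theorem}\label{thm:L1}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $\theta$ is Diophantine.
\item[(ii)] $K_x\in\MM$ for every $x\in L_1(\TT)$.
\item[(iii)] For every $x\in L_1(\TT)$, the operator $K_x$ is compact and
\[
 \lim_{m\to\infty}\frac1{\log m}\sum_{j<m}\mu(j,K_x)=\omega_d\,\tau(|x|).
\]
\end{enumerate}
If they hold, then $\|K_x\|_{\MM}\leq C_\theta\|x\|_1$, and
\eqref{eq:connes} holds for every $x\in L_1(\TT)$ and every Dixmier trace.
Moreover, in logarithmic density,
\begin{equation}\label{eq:weyl-density}
 (j+1)\mu(j,K_x)\to\omega_d\,\tau(|x|),\qquad
 (j+1)\lambda_j^\pm(K_x)\to\omega_d\,\tau(x_\pm)\quad\text{if }x=x^*.
\end{equation}
\end{theorem}

By Theorem~\ref{thm:optimal}, the limits in \eqref{eq:weyl-density} cannot
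be replaced by ordinary limits for all integrable $x$.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects the notation and the results that we
quote. In Section~\ref{sec:abstract} we prove the lower estimate for an
abstract family of vectors. Section~\ref{sec:consequences} derives
Theorems~\ref{thm:main} and~\ref{thm:intro-korevaar}.
Theorems~\ref{thm:optimal} and~\ref{thm:L1} are proved in
Section~\ref{sec:weyl}.

\section{Preliminaries}\label{sec:prelim}

Constants $c_d,C_d$ are positive, depend only on $d$, and may change from
line to line. Constants $C_\theta$ may also depend on $\theta$.

\subsection{Operator ideals}

For a compact operator $T$, the singular values $\mu(j,T)$, $j\geq0$, are
listed in nonincreasing order. If $T=T^*$, we put
$\lambda_j^\pm(T)=\mu(j,T_\pm)$. We write $\|T\|_{\mathrm{HS}}$ for the
Hilbert--Schmidt norm and $\xi\otimes\xi$ for the operator
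$\eta\mapsto\langle\eta,\xi\rangle\xi$. The ideals $\mathcal L_{p,\infty}$
and $\MM$ are defined by the finiteness of
\[
 \|T\|_{p,\infty}=\sup_{j\geq0}(j+1)^{1/p}\mu(j,T),\qquad
 \|T\|_{\MM}=\sup_{m\geq1}\frac1{\log(m+1)}\sum_{j<m}\mu(j,T).
\]
Each partial sum $\sum_{j<m}\mu(j,T)$ is a norm. Dixmier traces are
continuous linear functionals on $\MM$. We shall use
\begin{equation}\label{eq:fan}
 \mu(i+j,S+T)\leq\mu(j,S)+\mu(i,T),\qquad
 \lambda^\pm_{i+j}(S+T)\leq\lambda_j^\pm(S)+\mu(i,T),
\end{equation}
the second inequality for selfadjoint $S$ and $T$.

\subsection{Quantum tori and the sandwich operator}

Let $\theta$ be a real antisymmetric $d\times d$ matrix. The algebra
$L_\infty(\TT)$ is generated by unitaries satisfying
$U_jU_k=e^{\ii\theta_{jk}}U_kU_j$. The monomials
$U^n=U_1^{n_1}\cdots U_d^{n_d}$, $n\in\ZZ^d$, form an orthonormal basis of
$L_2(\TT)$ for $\langle\xi,\eta\rangle=\tau(\eta^*\xi)$. The product
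$U^nU^k$ is a unimodular multiple of $U^{n+k}$, and
$U^nU^k=e^{\ii n\cdot\theta k}U^kU^n$. Let $\mathcal P$ be the linear span
of the monomials. Put $D_jU^n=n_jU^n$, $\Delta=-\sum_jD_j^2$ and
$G=(1-\Delta)^{-d/4}$.

For $x\in L_1(\TT)$, consider the form
$\mathfrak k_x[\xi]=\tau((G\xi)^*xG\xi)$ on $\mathcal P$. When it is
bounded, $K_x$ denotes the associated operator. For $x\geq0$, set
\[
 \mu_j(x)=\sup_{\substack{E\subset\mathcal P\\ \dim E=j+1}}\
 \min_{\substack{\xi\in E\\ \|\xi\|_2=1}}\mathfrak k_x[\xi].
\]
These numbers increase with $x$.

We quote two results. The first is the subcritical Cwikel estimate
\cite{MSX19,MP22}: for $2<p<\infty$,
\begin{equation}\label{eq:cwikel}
 \|\lambda(z)g(D)\|_{p,\infty}
 \leq C_p\|z\|_{L_p(\TT)}\|g\|_{\ell_{p,\infty}(\ZZ^d)},
\end{equation}
with $C_p$ independent of $\theta$. The second is
\cite[Corollary~5.8]{LZ26}, which we need only for $y\in L_\infty(\TT)$. It
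gives $\Tr_\omega(K_y)=\omega_d\tau(y)$ and the ordinary limits
\begin{equation}\label{eq:bounded-weyl}
 (j+1)\mu(j,K_y)\to\omega_d\tau(|y|),\qquad
 (j+1)\lambda_j^\pm(K_y)\to\omega_d\tau(y_\pm)\quad\text{if }y=y^*.
\end{equation}
Neither result is used in the proof of Theorem~\ref{thm:main}.

\section{An abstract lower Cwikel estimate}\label{sec:abstract}

Let $\{\xi_n\}_{n\in\ZZ^d}$ be nonzero vectors in a Hilbert space
$\mathcal H$. We make two assumptions.
\begin{enumerate}
\item[(a)] The map $e_n\mapsto\xi_n$ extends to a bounded operator
$X:\ell_2(\ZZ^d)\to\mathcal H$.
\item[(b)] For each $m\in\ZZ^d$ there is a unitary $W_m$ on $\mathcal H$
that maps every $\xi_n$ to a unimodular multiple of $\xi_{n+m}$.
\end{enumerate}
For a bounded function $g$ on $\ZZ^d$, viewed as a diagonal operator, put
\[
 T[g]=XgX^*=\sum_ng(n)\,\xi_n\otimes\xi_n .
\]

\begin{theorem}\label{thm:abstract}
Let $T=T[(1+|n|^2)^{-d/2}]$ and $v=\omega_d\|\xi_0\|^2$. There is an
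integer $k_d$, depending only on $d$, such that for $m>k\geq k_d$,
\[
 \sum_{j=k}^{m-1}\mu(j,T)\geq v\Bigl(\log\frac mk-2\log d-82\Bigr),
 \qquad
 \mu(k,T)\geq\frac{v}{8(k+1)\log(160d)} .
\]
\end{theorem}

The norm of $X$ does not appear in the conclusion. For the rest of this
section we normalize $v=1$, so that $\|\xi_n\|^2=1/\omega_d$ for all $n$.
We also replace $\mathcal H$ by the closed span of the $\xi_n$. This space
is infinite-dimensional, since $X$ is bounded but not Hilbert--Schmidt.

\subsection{The harmonic extension}

For $q\in\RR^d$ and $t>0$, let $r=r_n=(t^2+|n-q|^2)^{1/2}$, and define
\[
 K=K(q,t)=T[r^{-d}],\qquad
 A=A(q,t)=-t\,\partial_tK=T[d\,t^2r^{-d-2}].
\]
Then $K(0,1)=T$. Each $K(q,t)$ is positive, compact and injective. It
decreases in $t$, and $\|K(q,t)\|\leq\|X\|^2t^{-d}$. Write
$\partial_0=\partial_t$ and $\partial_\alpha=\partial/\partial q_\alpha$
for $1\leq\alpha\leq d$. All derivatives of $r^{-d}$ of positive order are
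summable in $n$, locally uniformly in $(q,t)$. Hence each
$\partial_\alpha K$ is smooth in the trace norm. Since $|z|^{-d}$ is
harmonic on $\RR^{d+2}\setminus\{0\}$,
\begin{equation}\label{eq:harmonic}
 \sum_{\alpha=0}^d\partial_\alpha^2K+\frac1t\,\partial_tK=0 .
\end{equation}
Assumption (b) gives
\begin{equation}\label{eq:periodic}
 K(q+m,t)=W_mK(q,t)W_m^*,\qquad m\in\ZZ^d .
\end{equation}
Let $\EE$ denote integration over $q\in[-\frac12,\frac12]^d$. Then
\begin{equation}\label{eq:mass}
 \EE\Tr A=\frac1{\omega_d}\int_{\RR^d}
 \frac{d\,t^2}{(t^2+|p|^2)^{d/2+1}}\dd p=d .
\end{equation}

Fix $t_0\geq1$. Let $\{\eta_j\}$ be an orthonormal eigenbasis of $K(q,t)$,
with eigenvalues $\kappa_j>0$. Define a function $N$ and a measure $\nu$
on $(0,\infty)$, and a measure $w$ on $(0,\infty)^2$, by
\begin{gather*}
 N(a)=\EE\Tr\mathbf 1_{(a,\infty)}(K(q,t_0)),\qquad
 \int\phi\dd\nu=\frac1d\,\EE\Tr\bigl(A\,\phi(K)\bigr)\Big|_{t=t_0},\\
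 \int\psi\dd w=\frac1d\int_{t_0}^\infty\EE\sum_{\alpha=0}^d\sum_{i,j}
 \psi(\kappa_i,\kappa_j)\,
 |\langle\partial_\alpha K\,\eta_i,\eta_j\rangle|^2\;t\dd t .
\end{gather*}
For $\psi(a,b)=\phi_1(a)\phi_2(b)$ the sum over $i,j$ equals
$\Tr(\phi_1(K)\,\partial_\alpha K\,\phi_2(K)\,\partial_\alpha K)$. It is
therefore independent of the basis and measurable in $(q,t)$. By
\eqref{eq:mass}, $\nu$ is a probability measure. The measure $w$ is
symmetric. It is finite because
$\EE\|\partial_\alpha K\|_{\mathrm{HS}}^2\leq C_d\|X\|^4t^{-d-2}$. Both
measures have bounded support.

\begin{lemma}\label{lem:nu}
For $s>0$ we have $\int\frac{s}{s+a}\dd\nu(a)\leq C_d\,t_0s^{1/d}$.
\end{lemma}

\begin{proof}
For each $n$ we have $K\geq r_n^{-d}\xi_n\otimes\xi_n$. Inversion reverses
the operator order, so
\[
 \langle s(s+K)^{-1}\xi_n,\xi_n\rangle
 \leq\frac1{\omega_d}\cdot\frac{s}{s+r_n^{-d}/\omega_d}
 \leq\frac{(\omega_ds)^{1/d}\,r_n}{\omega_d}.
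\]
Take $t=t_0$, multiply by $t_0^2r_n^{-d-2}$, sum over $n$ and apply $\EE$.
The claim follows from
$\int_{\RR^d}t_0^2(t_0^2+|p|^2)^{-(d+1)/2}\dd p=C_dt_0$.
\end{proof}

\subsection{Three properties of the measure \texorpdfstring{$w$}{w}}

Write $f^{[1]}(a,b)=(f(a)-f(b))/(a-b)$, with $f^{[1]}(a,a)=f'(a)$. The
first property expresses conservation of flux.

\begin{lemma}\label{lem:flux}
If $f\in C^1[0,\infty)$ and $f(0)=0$, then
$\int f^{[1]}\dd w=\int f\dd\nu$.
\end{lemma}

\begin{proof}
The measures are finite and have bounded support. By approximation in
$C^1$, we may assume that $f$ is a polynomial. The product rule then gives
\[
 \partial_\alpha\Tr\bigl(f(K)\partial_\alpha K\bigr)
 =\Tr\bigl(f(K)\partial_\alpha^2K\bigr)
 +\sum_{i,j}f^{[1]}(\kappa_i,\kappa_j)
  |\langle\partial_\alpha K\,\eta_i,\eta_j\rangle|^2 .
\]
Sum over $0\leq\alpha\leq d$, add $t^{-1}\Tr(f(K)\partial_tK)$ to both
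sides, and apply $\EE$. On the right, the trace terms cancel by
\eqref{eq:harmonic}. On the left, the terms with $\alpha\geq1$ vanish,
since $\Tr(f(K)\partial_\alpha K)$ is periodic in $q$ by
\eqref{eq:periodic}. What remains is
\[
 -\frac1t\,\frac{\mathrm d}{\mathrm dt}\,\EE\Tr\bigl(f(K)A\bigr)
 =\EE\sum_{\alpha,i,j}f^{[1]}(\kappa_i,\kappa_j)
  |\langle\partial_\alpha K\,\eta_i,\eta_j\rangle|^2 .
\]
Multiply by $t/d$ and integrate over $(t_0,\infty)$. The term at infinity
vanishes by \eqref{eq:mass}, because $\|f(K)\|\to0$ uniformly in $q$.
\end{proof}

The second property connects $w$ with the counting function.

\begin{lemma}\label{lem:sumrule}
For every Borel function $h\geq0$ on $(0,\infty)$,
\[
 \int\frac{h(a)}{b}\dd w(a,b)\leq\int_0^\infty h(a)N(a)\dd a .
\]
\end{lemma}

\begin{proof}
Put $S=Xr^{-d/2}$ and $\beta_\alpha=\partial_\alpha\log r^{-d}$. Then
$K=SS^*$, $\partial_\alpha K=S\beta_\alpha S^*$ and
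$\sum_\alpha\beta_\alpha^2=d^2r^{-2}$. The vectors
$\kappa_j^{-1/2}S^*\eta_j$ are orthonormal in $\ell_2(\ZZ^d)$. Bessel's
inequality gives
\[
 \sum_{\alpha,j}
 \frac{|\langle\partial_\alpha K\,\eta_i,\eta_j\rangle|^2}{\kappa_j}
 \leq\sum_\alpha\|\beta_\alpha S^*\eta_i\|^2
 =\frac{d}{t^2}\langle A\eta_i,\eta_i\rangle .
\]
Let $0\leq h\in C_c^\infty(0,\infty)$ and $F(a)=\int_0^ah$. Then $\Tr F(K)$
is finite, it vanishes for large $t$, and
$-t\,\partial_t\Tr F(K)=\Tr(A\,h(K))$. Hence
\[
 \int\frac{h(a)}b\dd w
 \leq\int_{t_0}^\infty\EE\Tr\bigl(A\,h(K)\bigr)\frac{\mathrm dt}t
 =\EE\Tr F(K(q,t_0))=\int_0^\infty h(a)N(a)\dd a .
\]
This is an inequality between Radon measures on $(0,\infty)$, so it extends
to Borel $h$.
\end{proof}

The third property limits the interaction between distant parts of the
spectrum.

\begin{lemma}\label{lem:jumps}
For all $\sigma,\sigma'>0$,
\[
 \int\frac{\mathrm dw(a,b)}{(a+\sigma)(b+\sigma')}
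 \leq\frac{\pi(d+1)}{2\sqrt{\sigma\sigma'}} .
\]
\end{lemma}

\begin{proof}
Let $\nabla$ be the gradient in $(t,q)$. Put
$g_n=t|\nabla r_n^{-d}|=d\,t\,r_n^{-d-1}$, $\widetilde A=T[g]$ and
$R_\sigma=(\sigma+K)^{-1}$. Define two functions of $(q,t)$ by
\[
 Y_\sigma=\|R_\sigma^{1/2}AR_\sigma^{1/2}\|_{\mathrm{HS}},\qquad
 Z_\sigma=\|R_\sigma^{1/2}\widetilde AR_\sigma^{1/2}\|_{\mathrm{HS}} .
\]
Let $\|\cdot\|_*$ be the $L_2$-norm on
$[-\frac12,\frac12]^d\times(t_0,\infty)$ for the measure
$d^{-1}\dd q\dd t/t$.

Apply Lemma~\ref{lem:flux} to $f(a)=\sigma^{-1}-(a+\sigma)^{-1}$, and keep
only the term $\alpha=0$ in the definition of $w$. This gives
\begin{equation}\label{eq:Y}
 \|Y_\sigma\|_*^2\leq\int\frac{\mathrm dw(a,b)}{(a+\sigma)(b+\sigma)}
 =\int f\dd\nu\leq\frac1\sigma .
\end{equation}

Next we compare $Z_\sigma$ with $Y_\sigma$. Let
\[
 I_d=\int_0^\infty(1+y^2)^{-d/2-1}\dd y=\int_0^{\pi/2}\cos^d\phi\dd\phi .
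\]
Wallis' identity gives $I_d^2\geq I_dI_{d+1}=\pi/(2(d+1))$. Put
$t_y=t\sqrt{1+y^2}$. Since
$\int_0^\infty t^2(r^2+t^2y^2)^{-d/2-1}\dd y=I_d\,t\,r^{-d-1}$, we have
\[
 \widetilde A(q,t)=\frac1{I_d}\int_0^\infty A(q,t_y)\frac{\mathrm dy}{1+y^2}.
\]
As $K$ decreases in $t$, we have $R_\sigma(q,t)\leq R_\sigma(q,t_y)$. For
fixed $B\geq0$, the quantity
$\|R^{1/2}BR^{1/2}\|_{\mathrm{HS}}=\|B^{1/2}RB^{1/2}\|_{\mathrm{HS}}$
increases with $R\geq0$. Therefore
\[
 Z_\sigma(q,t)\leq\frac1{I_d}\int_0^\infty Y_\sigma(q,t_y)
 \frac{\mathrm dy}{1+y^2}.
\]
The map $t\mapsto t_y$ preserves $\mathrm dt/t$ and sends $(t_0,\infty)$
into itself. Minkowski's inequality and \eqref{eq:Y} yield
\begin{equation}\label{eq:Z}
 \|Z_\sigma\|_*^2\leq\Bigl(\frac{\pi}{2I_d}\Bigr)^2\frac1\sigma
 \leq\frac{\pi(d+1)}{2\sigma}.
\end{equation}

Finally, note that
$Z_\sigma^2=\sum_{n,m}g_ng_m|\langle R_\sigma\xi_n,\xi_m\rangle|^2$. The
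Cauchy--Schwarz inequality in $(n,m)$ gives
\[
 t^2\sum_\alpha\Tr(R_\sigma\,\partial_\alpha K\,R_{\sigma'}\,\partial_\alpha K)
 =\sum_{n,m}t^2\,\nabla r_n^{-d}\cdot\nabla r_m^{-d}\,
  \langle R_\sigma\xi_n,\xi_m\rangle\langle R_{\sigma'}\xi_m,\xi_n\rangle
 \leq Z_\sigma Z_{\sigma'} .
\]
So the integral in the statement is at most
$\|Z_\sigma\|_*\|Z_{\sigma'}\|_*$, and \eqref{eq:Z} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:abstract}}

Let $N_T(a)$ be the number of eigenvalues of $T$ greater than $a$. For
$s>0$, put
\[
 h_s(a)=\frac sa\Bigl(1-\frac sa\Bigr)_+ .
\]
For the Weyl counting function $1/a$ we have
$2\int_0^\infty h_s(a)\dd a/a=1$. The next proposition shows that $N_T$
satisfies almost the same bound from below, even when the range of
integration is truncated.

\begin{proposition}\label{prop:window}
For $0<s\leq1$ and $M>1$,
\begin{equation}\label{eq:window}
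 2\int_s^{Ms}h_s(a)N_T(a)\dd a\geq1-\frac{40d}{\sqrt M}-C_d\,s^{1/(2d)} .
\end{equation}
\end{proposition}

\begin{proof}
First let $s>0$ and $t_0\geq1$ be arbitrary. Put $\phi(u)=s(1-su)_+$ and
\[
 f(a)=\int_{1/a}^\infty\phi(u)\dd u=\frac12\Bigl(1-\frac sa\Bigr)_+^2 .
\]
Then $f\in C^1[0,\infty)$, $f(0)=0$ and $f(a)\geq\frac12-\frac{2s}{s+a}$.
Lemmas~\ref{lem:nu} and~\ref{lem:flux} give
\begin{equation}\label{eq:total}
 \int f^{[1]}\dd w\geq\frac12-C_d\,t_0s^{1/d}.
\end{equation}

We estimate this integral from above on two regions. The number
$ab\,f^{[1]}(a,b)$ is the mean of $\phi$ between $1/a$ and $1/b$. Since
$\phi$ is convex,
\[
 f^{[1]}(a,b)\leq\frac{\phi(1/a)+\phi(1/b)}{2ab}
 =\frac12\Bigl(\frac{h_s(a)}b+\frac{h_s(b)}a\Bigr).
\]
By symmetry and Lemma~\ref{lem:sumrule}, the region $\{a,b\leq Ms\}$
contributes at most $\int_s^{Ms}h_s(a)N(a)\dd a$.

Now let $a>Ms$ and $a\geq b$. We have
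$0\leq f'(u)\leq su^{-2}\mathbf 1_{\{u>s\}}$. If $b\geq s$, this gives
$f^{[1]}(a,b)\leq s/(ab)$. If $b<s$, then
$f^{[1]}(a,b)\leq f^{[1]}(a,s)\leq1/a$. In both cases
\[
 f^{[1]}(a,b)\leq\frac{s}{a\max(b,s)}\leq\frac{4s}{(a+Ms)(b+s)} .
\]
By symmetry and Lemma~\ref{lem:jumps}, the region $\{\max(a,b)>Ms\}$
contributes at most $4\pi(d+1)/\sqrt M\leq20d/\sqrt M$. Thus
\eqref{eq:total} implies
\begin{equation}\label{eq:windowN}
 2\int_s^{Ms}h_s(a)N(a)\dd a\geq1-\frac{40d}{\sqrt M}-C_d\,t_0s^{1/d}.
\end{equation}

It remains to replace $N$ by $N_T$. For $q\in[-\frac12,\frac12]^d$ and
$t=t_0$,
\[
 (1+|n|^2)^{1/2}\leq r_n+|q|\leq\bigl(1+\sqrt d/t_0\bigr)r_n .
\]
Hence $K(q,t_0)\leq\beta T$ and $N(a)\leq N_T(a/\beta)$, where
$\beta=(1+\sqrt d/t_0)^d$. Given $s\leq1$, choose $t_0=s^{-1/(2d)}$, so that
$1\leq\beta\leq1+C_ds^{1/(2d)}$. Apply \eqref{eq:windowN} with $\beta s$ in
place of $s$. After a change of variables we obtain
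\[
 2\beta\int_s^{Ms}h_s(a)N_T(a)\dd a
 \geq1-\frac{40d}{\sqrt M}-C_d\,s^{1/(2d)} .
\]
Dividing by $\beta$ and enlarging $C_d$ proves \eqref{eq:window}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Write $\mu_j=\mu(j,T)>0$. With $C_d$ as in \eqref{eq:window}, choose
$k_d\geq1$ such that $2dC_d\,k_d^{-1/(2d)}\leq1$. Let $k\geq k_d$.

Take $M=(160d)^2$ and $s=1/(4(k+1)\log M)$. The right-hand side of
\eqref{eq:window} is at least $1/2$. The left-hand side is at most
$2sN_T(s)\log M$. Hence $N_T(s)\geq k+1$, that is, $\mu_k>s$. This is the
second assertion.

For the first, we claim that for every $\sigma>0$,
\begin{equation}\label{eq:layer}
 \sum_{j\geq0}\bigl(\min(\mu_j,1/k)-\sigma\bigr)_+
 \geq\log\frac1{k\sigma}-2\log d-81 .
\end{equation}
We may assume $\sigma<1/(d^2k)$, since otherwise the right-hand side is
negative. The left-hand side then equals $\int_\sigma^{1/k}N_T(a)\dd a$.
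Use \eqref{eq:window} with $M=1/(ks)$, and integrate against
$\mathrm ds/s$ over $\sigma<s<1/(d^2k)$. Since
$2\int_0^\infty h_s(a)\dd s/s=1$ for each $a$, the integral of the
left-hand side is at most $\int_\sigma^{1/k}N_T(a)\dd a$. The two error
terms integrate to at most $80$ and $1$. This proves \eqref{eq:layer}.

Now take $\sigma=\mu_m$. The left-hand side of \eqref{eq:layer} is at most
$1+\sum_{j=k}^{m-1}\mu_j-(m-k)\mu_m$. Since $y-\log y\geq1$ for $y>0$,
\[
 \sum_{j=k}^{m-1}\mu_j\geq(m-k)\mu_m-\log(k\mu_m)-2\log d-82
 \geq\log\frac{m-k}k+1-2\log d-82 .
\]
If $m\geq2k$, then $\log\frac{m-k}k+1\geq\log\frac mk$, and the assertion
follows. If $m<2k$, it is trivial.
\end{proof}

\section{Consequences of the abstract lower estimate}\label{sec:consequences}

\subsection{The lower Cwikel estimate on quantum tori}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $x\neq0$ is bounded. Put $\mathcal H=L_2(\TT)$ and
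$\xi_n=x^{1/2}U^n$. Assumption (a) holds with $X=\lambda(x^{1/2})$.
Assumption (b) holds with $W_m$ equal to right multiplication by $U^m$. The
operator $T=\lambda(x^{1/2})G^2\lambda(x^{1/2})$ has the same singular
values as $K_x$, and $v=\omega_d\tau(x)$. So Theorem~\ref{thm:abstract}
gives \eqref{eq:main-sum} and \eqref{eq:main-point}.

For general $x$, apply this to $x_L=\min(x,L)$. We have
$\mu_j(x)\geq\mu_j(x_L)$, and $\tau(x_L)\to\tau(x)$ as $L\to\infty$. The
last assertion follows because $\mu_k(x)\geq\mu_{k_d}(x)$ for $k\leq k_d$.
\end{proof}

\subsection{Korevaar's inequality and bound states}

Let $0\neq x\in L_1(\TT)$ and $y\in L_{d/(d-2)}(\TT)$ be positive. For
$d=2$ the second space is $L_\infty(\TT)$. Define
\[
 \Lambda_k(y,x)=\inf_E\ \max_{0\neq u\in E}
 \frac{\sum_j\tau\bigl((D_ju)^*y\,D_ju\bigr)}{\tau(u^*xu)},
\]
where $E$ runs over the $(k+1)$-dimensional subspaces of $\mathcal P$ on
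which the denominator is positive definite.

\begin{theorem}\label{thm:korevaar}
For all $k\geq1$,
\[
 \Lambda_k(y,x)\leq C_d\,k^{2/d}\,\frac{\|y\|_{d/(d-2)}}{\tau(x)} .
\]
\end{theorem}

\begin{proof}
Let $Q=\sum_j|\lambda(y^{1/2})D_jG|^2$. If $d\geq3$, the symbol of $D_jG$
belongs to $\ell_{p,\infty}(\ZZ^d)$ with $p=2d/(d-2)>2$. By
\eqref{eq:cwikel}, there is a subspace of $L_2(\TT)$ of codimension at most
$k$ on which
\[
 \langle Q\xi,\xi\rangle\leq C_d\|y\|_{d/(d-2)}\,k^{-1+2/d}\|\xi\|_2^2 .
\]
If $d=2$, this holds on all of $L_2(\TT)$, because
$\sum_j|D_jG|^2\leq1$. By Theorem~\ref{thm:main}, there is a subspace of
$\mathcal P$ of dimension $2k+1$ on which
\[
 \mathfrak k_x[\xi]\geq c_d\,\tau(x)\,k^{-1}\|\xi\|_2^2 .
\]
The two subspaces intersect in dimension at least $k+1$. For $\xi\neq0$ in
the intersection, the Rayleigh quotient of $u=G\xi$ is
$\langle Q\xi,\xi\rangle/\mathfrak k_x[\xi]$, which satisfies the required
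bound.
\end{proof}

Theorem~\ref{thm:intro-korevaar} is the case $x=b^d$, $y=b^{d-2}$, since
then $\|y\|_{d/(d-2)}=\tau(b^d)^{1-2/d}$.

For a quadratic form on $\mathcal P$, let $N_-$ be the supremum of the
dimensions of the subspaces on which it is negative definite.

\begin{corollary}\label{cor:bound-states}
For every positive $x\in L_1(\TT)$ and every $h>0$,
\[
 N_-\bigl(h^d(1-\Delta)^{d/2}-\lambda(x)\bigr)\geq c_d\,h^{-d}\tau(x)-1,
 \qquad
 N_-\bigl(-\Delta-\lambda(x)\bigr)\geq c_d\,\tau(x)^{d/2}.
\]
\end{corollary}

\begin{proof}
We may assume $x\neq0$. The substitution $u=G\xi$ shows that the first
count equals $\#\{k:\mu_k(x)>h^d\}$, so Theorem~\ref{thm:main} applies. The
second count equals $\#\{k:\Lambda_k(1,x)<1\}$. Since $\Lambda_0(1,x)=0$,
Theorem~\ref{thm:korevaar} shows that this set contains every $k\geq0$ with
$C_dk^{2/d}<\tau(x)$.
\end{proof}

The first inequality is a converse to the upper bound in
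\cite[Corollary~5.9]{LZ26}. The second is the quantum torus version of the
lower bound in \cite{GNY04}.

\section{Weyl's laws and Connes' integration formula for integrable potentials}
\label{sec:weyl}

\subsection{Optimality of \texorpdfstring{$L\log L$}{L log L}}

Suitable powers of the generators almost commute. Ricard \cite{Ri16} used
almost commuting monomials to study Fourier multipliers on quantum tori.
Here they provide potentials that behave like Fej\'er kernels.

\begin{lemma}\label{lem:fejer}
Let $q\geq1$ and $L\geq2$ be integers with $\|q^2\theta\|_{2\pi}\leq L^{-2}$.
There is a positive $x\in\mathcal P$ such that
\[
 \tau(x)=1,\qquad\|x\|_\infty\leq L^d,\qquad
 \mu(q^d-1,K_x)\geq c_d\,q^{-d}\log L .
\]
\end{lemma}

\begin{proof}
Put $\zeta=L^{-d/2}\sum_{m\in\{0,\ldots,L-1\}^d}U^{qm}$ and
$x=\zeta^*\zeta$. Then $\tau(x)=\|\zeta\|_2^2=1$ and
$\|x\|_\infty\leq L^d$. For each $m$ in the sum,
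$U^{qm}U_j^q=e^{\ii\phi}U^{q(m+e_j)}$ with $|\phi|\leq d/L$. Hence
\[
 \|\zeta U_j^q-\zeta\|_2\leq d/L+\sqrt{2/L}.
\]
By telescoping, $\|\zeta U^{qm}-\zeta\|_2\leq\frac12$ for all $m\in\ZZ^d$
with $|m|\leq c_d\sqrt L$. For these $m$ we get
$|\langle\zeta U^{qm},\zeta\rangle|\geq\frac12$.

The operator $K_x$ has the same singular values as
\[
 T=\lambda(\zeta)G^2\lambda(\zeta)^*
 =\sum_n(1+|n|^2)^{-d/2}\,\zeta U^n\otimes\zeta U^n .
\]
For $l\in\{0,\ldots,q-1\}^d$, the closed span of
$\{U^n:n\in l+q\ZZ^d\}$ reduces $T$ and contains the unit vector
$\zeta U^l$. Moreover,
\[
 \langle T\zeta U^l,\zeta U^l\rangle
 \geq\frac14\sum_{|m|\leq c_d\sqrt L}(1+|qm+l|^2)^{-d/2}
 \geq c_d\,q^{-d}\log L .
\]
These $q^d$ subspaces are mutually orthogonal, which proves the lemma.
\end{proof}

We also need a uniform boundedness principle. Let $\mathcal I$ be
$\mathcal L_{1,\infty}$ or $\MM$, and suppose that $K_x\in\mathcal I$ for
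all positive $x\in L_\Phi(\TT)$. Then
\begin{equation}\label{eq:ubp}
 \|K_x\|_{\mathcal I}\leq C\|x\|_{L_\Phi},\qquad x\geq0 .
\end{equation}
Otherwise there are $x_i\geq0$ with $\|x_i\|_{L_\Phi}=1$ and
$\|K_{x_i}\|_{\mathcal I}\geq4^i$. For $x=\sum_i2^{-i}x_i$ we would have
$K_x\geq2^{-i}K_{x_i}$ for every $i$, which is impossible.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
For every $\theta$ we have $\inf_{q\geq1}\|q^2\theta\|_{2\pi}=0$. To see
this, write the entries of $\theta/2\pi$ as rational combinations of
rationally independent numbers $1,\alpha_1,\ldots,\alpha_s$. Restrict $q$
to multiples of a common denominator, and use Weyl's theorem \cite{We16}
that $(k^2\alpha_1,\ldots,k^2\alpha_s)$ is equidistributed modulo one.

Thus Lemma~\ref{lem:fejer} provides an element $x$ for each $L\geq2$, and
$\|K_x\|_{1,\infty}\geq c_d\log L$. By \eqref{eq:ubp}, the Luxemburg norm of
$x$ exceeds $a=c\log L$, where $c>0$ is independent of $L$. For large $L$ we
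have $a\geq1$. Convexity of $\Phi$ and the bounds $0\leq x\leq L^d$ give
\[
 1<\tau\bigl(\Phi(x/a)\bigr)\leq\frac{\Phi(L^d)}{aL^d}\,\tau(x).
\]
So $\Phi(L^d)\geq cL^d\log L$ for all large integers $L$. As $\Phi$ is
increasing, $\Phi(u)\geq c'u\log u$ for all large $u$.
\end{proof}

\subsection{Fourier coefficients of positive elements}

On a classical torus, an approximate point mass has Fourier coefficients
close to one on an arbitrarily large set. The next lemma shows that this
cannot happen for Diophantine $\theta$. Its proof is Weyl's differencing
argument \cite{We16}, applied to an operator-valued sum.

\begin{lemma}\label{lem:weylsum}
If $\theta$ is Diophantine, there is $\delta>0$ such that, for all positive
$x\in L_1(\TT)$ and all integers $N\geq1$,
\[
 \sum_{|n|_\infty\leq N}|\tau(xU^n)|^2\leq C_\theta N^{d-\delta}\tau(x)^2 .
\]
\end{lemma}

\begin{proof}
Assume $\tau(x)=1$, so that $\varphi=\tau(x\,\cdot)$ is a state. Let
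$B=\{n\in\ZZ^d:|n|_\infty\leq N\}$. In the tensor square of
$L_\infty(\TT)$, put $V_n=U^n\otimes(U^n)^*$ and $Y=\sum_{n\in B}V_n$. The
sum to be estimated equals $(\varphi\otimes\varphi)(Y)\leq\|Y\|$. The
commutation relations give $V_nV_k=e^{\ii n\cdot\theta k}V_{n+k}$, and hence
\[
 Y^*Y=\sum_{|k|_\infty\leq2N}
 \Bigl(\sum_{n\in B\cap(B-k)}e^{-\ii n\cdot\theta k}\Bigr)V_k .
\]
The inner sum is a product of geometric sums. Its modulus is at most
$C_dN^{d-1}\min(N,\|\theta k\|_{2\pi}^{-1})$. Let $\mathcal R$ be the set of
$k$ with $|k|_\infty\leq2N$ and $\|\theta k\|_{2\pi}\leq N^{-1/2}$. Then
\begin{equation}\label{eq:Ynorm}
 \|Y\|^2\leq C_d\bigl(N^d\,\#\mathcal R+N^{2d-1/2}\bigr).
\end{equation}

Let $c,\gamma$ be as in \eqref{eq:dioph}. Put
$\varepsilon=1/(4d(\gamma+1))$ and $L=N^\varepsilon$. Suppose that for each
$j$ the set $\mathcal R$ contains two points that differ by $q_je_j$, with
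$1\leq q_j\leq L$. Then $\|q_j\theta e_j\|_{2\pi}\leq2N^{-1/2}$. The integer
$q=q_1\cdots q_d\leq L^d$ therefore satisfies
$\|q\theta\|_{2\pi}\leq2L^dN^{-1/2}$. By \eqref{eq:dioph},
\[
 c\leq2L^{d(\gamma+1)}N^{-1/2}=2N^{-1/4},
\]
which is false for large $N$.

So for large $N$ there is a coordinate direction along which the points of
$\mathcal R$ are more than $L$ apart. It follows that
$\#\mathcal R\leq C_\theta N^{d-\varepsilon}$ for all $N$. Now
\eqref{eq:Ynorm} proves the lemma with $\delta=\varepsilon/2$.
\end{proof}

\begin{proposition}\label{prop:macaev}
If $\theta$ is Diophantine, then $\|K_x\|_{\MM}\leq C_\theta\|x\|_1$ for
every $x\in L_1(\TT)$.
\end{proposition}

\begin{proof}
By linearity, we may assume $x\geq0$ and $\tau(x)=1$. Let
$\xi_n=x^{1/2}U^n\in L_2(\TT)$. Put $S_0=\{0\}$ and
$S_l=\{n:2^{l-1}\leq|n|_\infty<2^l\}$ for $l\geq1$, and set
\[
 T_l=\sum_{n\in S_l}(1+|n|^2)^{-d/2}\,\xi_n\otimes\xi_n .
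\]
Then $\Tr T_l\leq C_d$. Since
$|\langle\xi_n,\xi_{n'}\rangle|=|\tau(xU^{n-n'})|$,
Lemma~\ref{lem:weylsum} gives
\[
 \|T_l\|_{\mathrm{HS}}^2
 \leq C_d2^{-2ld}\sum_{n,n'\in S_l}|\tau(xU^{n-n'})|^2
 \leq C_\theta2^{-l\delta}.
\]
So $T=\sum_lT_l$ converges in the Hilbert--Schmidt norm. Consequently,
$U^n\mapsto(1+|n|^2)^{-d/4}\xi_n$ extends to a compact operator $S$ with
$SS^*=T$ and $S^*S=K_x$. For $m\geq1$,
\[
 \sum_{j<m}\mu(j,K_x)
 \leq\sum_l\min\bigl(\Tr T_l,\sqrt m\,\|T_l\|_{\mathrm{HS}}\bigr)
 \leq C_\theta\sum_l\min\bigl(1,\sqrt m\,2^{-l\delta/2}\bigr).
\]
The last sum is at most $C_\theta\log(m+1)$.
\end{proof}

\begin{remark}
For $d=2$, Proposition~\ref{prop:macaev} conflicts, by duality, with the
assertion in \cite[Theorem~3.2]{Ro08} that the Sobolev space $H^1$ is not
contained in the irrational rotation algebra. That assertion is inferred
there from the commutative case. The inference is not valid, because the
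operator norm of a Fourier series depends on $\theta$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:L1}}

Clearly (iii) implies (ii). Assume (ii), and suppose that $\theta$ is not
Diophantine. For each integer $\ell\geq1$ there is then $q\geq1$ with
$\|q\theta\|_{2\pi}\leq(2q)^{-2\ell-1}$. Lemma~\ref{lem:fejer} applies with
$L=(2q)^\ell$. It gives a positive $x$ with $\tau(x)=1$ and
\[
 \|K_x\|_{\MM}\geq\frac{c_d\,\ell\log(2q)}{\log(q^d+1)}
 \geq\frac{c_d\,\ell}{d}.
\]
As $\ell$ is arbitrary, this contradicts \eqref{eq:ubp} with $\Phi(u)=u$.
So (ii) implies (i).

Now assume (i). By Proposition~\ref{prop:macaev}, the map $x\mapsto K_x$ is
continuous from $L_1(\TT)$ to $\MM$. Formula \eqref{eq:connes} therefore
extends by density from bounded to integrable potentials. For bounded $y$
we also have
\[
 \frac1{\log(m+1)}\Bigl|\sum_{j<m}\mu(j,K_x)-\sum_{j<m}\mu(j,K_y)\Bigr|
 \leq C_\theta\|x-y\|_1 .
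\]
Together with \eqref{eq:bounded-weyl}, this proves (iii).

It remains to prove \eqref{eq:weyl-density}. Fix an integer $\ell\geq2$, and
choose a bounded $y$ with $\|x-y\|_1\leq\ell^{-3}$. Let
\[
 J=\{i\geq0:(i+1)\mu(i,K_{x-y})>\ell^{-2}\}.
\]
Proposition~\ref{prop:macaev} gives
\[
 \sum_{i\in J,\ i<m}\frac1{i+1}\leq\ell^2\sum_{i<m}\mu(i,K_{x-y})
 \leq\frac{C_\theta}{\ell}\log(m+1).
\]
The indices $j$ with $\lfloor j/\ell\rfloor=i\geq1$ contribute at most
$2/(i+1)$ to $\sum_j(j+1)^{-1}$. Hence
$J'=\{j:\lfloor j/\ell\rfloor\in J\}$ has upper logarithmic density at most
$2C_\theta/\ell$.

Let $j\notin J'$ and $i=\lfloor j/\ell\rfloor$. Since $j+1\leq\ell(i+1)$, we
have $(j+1)\mu(i,K_{x-y})\leq1/\ell$. By \eqref{eq:fan},
\[
 (j+1)\mu(j+i,K_y)-\frac1\ell\leq(j+1)\mu(j,K_x)
 \leq(j+1)\mu(j-i,K_y)+\frac1\ell .
\]
By \eqref{eq:bounded-weyl},
$(j+1)\mu(j\pm i,K_y)\to\omega_d\tau(|y|)/(1\pm\ell^{-1})$ as $j\to\infty$.
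So every limit point of $(j+1)\mu(j,K_x)$ along $j\notin J'$ lies within
$C_d(1+\|x\|_1)/\ell$ of $\omega_d\tau(|x|)$. Letting $\ell\to\infty$ proves
the first limit in \eqref{eq:weyl-density}.

If $x=x^*$, choose $y=y^*$. The same argument, with the second inequality
in \eqref{eq:fan} and the second limit in \eqref{eq:bounded-weyl}, proves
the limits for $\lambda_j^\pm(K_x)$. \qed

\end{document}
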